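\documentclass[twocolumn,showpacs]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Radiofrequency spectroscopy of a resonant $p$-wave superfluid:\\
exact photoemission lines in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photoemission spectroscopy has been proposed as a way to see the gap of a
$p$-wave atomic superfluid \cite{Maier10}. Predictions for the line rest on
mean-field theory, while the known exact relations describe its
high-frequency tail. We derive exact results for the line itself in a
two-dimensional Fermi gas on a chiral $p$-wave Feshbach resonance. At one
value of the short-range atom-molecule interaction, the two-channel
Hamiltonian is a sum of squares and its ground state is a topological
superfluid. We obtain the weight, mean and variance of the line at every
momentum, density and resonance width, and a cutoff-independent bound on
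its spread. In the dilute limit we determine the complete spectrum. For any
resonance width it converges to
$\Delta(\varepsilon_k+\Delta)^{-1}\delta(\omega-2\varepsilon_k-\Delta)$,
with an explicit gap $\Delta$, although the variance in units of $\Delta^2$
diverges.
\end{abstract}

\maketitle

%--------------------------------------------------------------
%%%%%%%% Introduction %%%%%%%%%%
%--------------------------------------------------------------

Momentum-resolved radiofrequency (rf) spectroscopy gives access to the
occupied spectral function of a strongly interacting Fermi gas, and for
$s$-wave pairing it is a well-established tool \cite{Stewart08}. For
$p$-wave pairing there is more to be learned from it. A Feshbach resonance
can support several superfluid phases \cite{Gurarie07}, among them the
two-dimensional $p_x\pm ip_y$ phase with Majorana modes \cite{Read00}.

Maier \textit{et al.} took a first step by recording rf spectra of
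quasibound $^6$Li $p$-wave molecules with a weakly interacting final state
\cite{Maier10}. They proposed to confine the gas to the planes of an
optical lattice, with the magnetic field along the lattice axis, and to
read the superfluid gap from the photoemission dispersion. Molecules with
$|m_l|=1$ have since been prepared selectively in a lattice
\cite{Waseem16}, and the high-frequency tail of $p$-wave rf spectra has
been measured \cite{Luciuk16}.

What such an experiment would see in a superfluid is known only
approximately. The rf spectra of Refs.~\cite{Grosfeld07,Iskin08} are
mean-field results. Fluctuations of the pair field are important near a
two-dimensional resonance \cite{Jiang18,Hu18}, and a quasiparticle can
decay by emitting them. The contact relations \cite{Yoshida15,Yu15,Zhang17}
are exact, but they give neither the position nor the width of the line.
The integrable $p_x+ip_y$ models \cite{Ibanez09,Dunning11,Lerma11} keep
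only pairs of zero total momentum, so their interactions have infinite
range and this decay is absent. Short-range models with exact paired ground
states exist in one dimension \cite{Girardeau06} and, closest to the
present work, in two \cite{Wang17,Wang18}. The latter are purely fermionic
parent Hamiltonians for the Pfaffian state. To our knowledge their
photoemission spectra are not known. Exact dynamical responses have
recently been found in a different class of solvable models
\cite{Herzog26}.

In this report we treat the two-channel model of a chiral $p$-wave
resonance, keeping molecules of all momenta. We show that one choice of the
atom-molecule interaction makes its ground state exactly solvable on
resonance. The excited states remain interacting. We nevertheless obtain
the first three moments of each photoemission line, bound its spread, and
prove that it becomes a sharp quasiparticle peak both for narrow resonances
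and in the dilute limit at any width. The work is theoretical, and the
conditions that an experiment would have to meet are discussed at the end.

%--------------------------------------------------------------
%%%%%%%% Model and spectroscopic procedure %%%%%%%%%%
%--------------------------------------------------------------

We set $\hbar=1$. Atoms of mass $m$ in state $|1\rangle$ (operators $a_k$)
and closed-channel molecules ($b_Q$) move on a square torus of area
$A=L^2$. The boundary conditions are periodic for the molecules, and
periodic or antiperiodic in each direction for the atoms. Momenta are
two-dimensional vectors, with $k_\pm=k_x\pm ik_y$, $\varepsilon_k=k^2/2m$
and $\varepsilon^b_Q=Q^2/4m$. The range of the interactions is set by
$f_k=\exp(-k^2/2\Lambda^2)$. The Hamiltonian is
\begin{align}
H={}&\sum_k\varepsilon_ka_k^\dagger a_k
 +\sum_Q(\varepsilon^b_Q+\nu_Q)b_Q^\dagger b_Q\nonumber\\
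&-\frac{\gamma}{2m\sqrt A}\sum_{k,Q}\Big[(k-\tfrac Q2)_-f_{k-Q/2}\,
 a_k^\dagger a_{Q-k}^\dagger b_Q+{\rm H.c.}\Big]\nonumber\\
&-\frac UA\sum_{k,Q,Q'}f_{k-Q/2}f_{k-Q'/2}\,
 b_{Q'}^\dagger a_{Q-k}^\dagger a_{Q'-k}b_Q .
\label{eq:H}
\end{align}
The first two lines are the usual two-channel model \cite{Gurarie07} with
one orbital channel. The last line is an atom-molecule attraction, which
becomes a contact interaction for $\Lambda\to\infty$. The model conserves
$N=N_a+2N_b$ and is Galilean invariant in the infinite plane. At fixed $N$
the interactions are bounded operators. We measure the width of the
resonance by the dimensionless number $\alpha=\gamma^2/4\pi$, with
$\gamma>0$ arbitrary.

We choose
\begin{equation}
\nu_Q=\frac{\gamma^2}{2mA}\sum_kf_{k-Q/2}^2,\qquad U=\frac{\gamma^2}{2m}.
\label{eq:tuning}
\end{equation}
Up to corrections exponentially small in $L\Lambda$, the detuning is the
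constant $\nu=\alpha\Lambda^2/2m$. This is the two-body resonance
condition, since the molecular self-energy
\[
\frac{\gamma^2}{2m^2}\int\frac{d^2k}{(2\pi)^2}\frac{k^2f_k^2}{E-k^2/m}
\]
equals $-\nu$ at $E=0$. With these values,
\begin{align}
H&=\sum_kD_k^\dagger D_k+H_b,\qquad
H_b=\sum_Q\varepsilon^b_Qb_Q^\dagger b_Q,\label{eq:squares}\\
D_k&=\frac{k_+a_k}{\sqrt{2m}}-G\sum_Qf_{k-Q/2}\,a_{Q-k}^\dagger b_Q,
\label{eq:D}
\end{align}
where $G=\gamma/\sqrt{2mA}$. To check this, expand $D_k^\dagger D_k$. In
the cross terms $k_-$ may be replaced by $(k-Q/2)_-$, because
$\sum_kf_{k-Q/2}a_k^\dagger a_{Q-k}^\dagger$ changes sign under $k\to Q-k$
and therefore vanishes. In the last term, the identity
$a_{Q'-k}a^\dagger_{Q-k}=\delta_{QQ'}-a^\dagger_{Q-k}a_{Q'-k}$ produces the
detuning and the attraction.

Completing a square in this way follows Bogomolny \cite{Bogomolny76}.
References \cite{Wang17,Wang18} use the mean-field version of $D_k$, in
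which $b$ is a number. Promoting it to the molecular field is what yields
the Feshbach Hamiltonian. Since $H\ge0$, no cluster of any size is bound.

As in Ref.~\cite{Maier10}, the rf field transfers an atom without recoil
to a state $|2\rangle$, which we take to be noninteracting. Let $\omega$ be
the detuning from the bare atomic line. For a normalized state with
$H\Psi=0$, the golden-rule rate is proportional to
\begin{equation}
I(k,\omega)=\langle\Psi|a_k^\dagger\,\delta(\omega-\varepsilon_k-H)\,
a_k|\Psi\rangle
=n_k\,\rho_k(\omega-\varepsilon_k).
\label{eq:I}
\end{equation}
Here $n_k=\langle a_k^\dagger a_k\rangle$, and $\rho_k(E)$ is the
probability distribution of the energy $E\ge0$ left in the gas.

%--------------------------------------------------------------
%%%%%%%% Results %%%%%%%%%%
%--------------------------------------------------------------
% - Ground state
%--------------------------------------------------------------

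We first determine the ground state. For $N\ge1$ a zero-energy state exists
precisely when $N$ is odd on the doubly periodic torus, or even on one of
the other three tori. It is unique and given by
\begin{equation}
\begin{split}
\Psi_M&=(b_0^\dagger+P^\dagger)^M|0'\rangle,\qquad M=\lfloor N/2\rfloor,\\
P^\dagger&=\frac{\gamma}{2\sqrt A}\sum_{k\ne0}\frac{f_k}{k_+}
a_k^\dagger a_{-k}^\dagger ,
\end{split}
\label{eq:PsiM}
\end{equation}
where $|0'\rangle=a_0^\dagger|0\rangle$ on the doubly periodic torus and
$|0'\rangle=|0\rangle$ otherwise.

Indeed, by Eq.~(\ref{eq:squares}) a state has zero energy exactly when all
$D_k$ and all $b_{Q\ne0}$ annihilate it. The state $\Psi_M$ meets these
conditions because
$k_+[a_k,P^\dagger]=\gamma f_ka_{-k}^\dagger/\sqrt A$ for $k\ne0$, and
because the mode $k=0$ is filled when present. Conversely, let $\Phi\neq0$
have zero energy, and let $\Phi_J$ be its component with the largest number
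$J$ of molecules. The $J$-molecule part of $D_k\Phi=0$ shows that $\Phi_J$
has no atoms with $k\ne0$. If the mode $k=0$ exists and $J\ge1$, the
$(J-1)$-molecule part of $D_0\Phi=0$ shows that it is filled. For $J=0$
this follows from $N\ge1$. Hence
$\Phi_J\propto(b_0^\dagger)^J|0'\rangle$, which fixes the parity of $N$ and
gives $J=M$. Subtracting a multiple of $\Psi_M$ removes this component, so
by the same argument the difference vanishes.

This dependence of the parity on the boundary conditions is the signature
of the topological weak-pairing phase \cite{Read00}. For even $N$, the
purely atomic component of $\Psi_M$ is a Pfaffian, with a pair function
proportional to $1/(x+iy)$ at distances between $1/\Lambda$ and $L$.

To describe a gas with molecular density $n_b$, we use the normalized
ground state
\begin{equation}
\Psi\propto\exp\big[\sqrt{An_b}\,(b_0^\dagger+P^\dagger)\big]|0'\rangle .
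\end{equation}
Since $H$ conserves $N$, its spectrum (\ref{eq:I}) is that of a statistical
mixture of the $\Psi_M$. We define
\begin{equation}
k_0=\gamma\sqrt{n_b},\quad \Delta=\frac{k_0^2}{2m},\quad
E_k=\varepsilon_k+\Delta f_k^2,
\label{eq:Ek}
\end{equation}
and assume $k_0\le\Lambda$, so that $E_k\ge\Delta$. With
$u_k=k_-/\sqrt{2mE_k}$ and $v_k=k_0f_k/\sqrt{2mE_k}$, the state $\Psi$ is
the vacuum of the canonical operators
\begin{equation}
\eta_k=u_k^*a_k-v_ka_{-k}^\dagger,\qquad
c_Q=b_Q-\sqrt{An_b}\,\delta_{Q0}.
\end{equation}
The inverse relation is $a_k=u_k\eta_k-v_k\eta_{-k}^\dagger$. Thus $\Psi$
has off-diagonal long-range order, with
$\langle b^\dagger({\bf r})b({\bf r}')\rangle=n_b$ and the chiral pair
amplitude $\langle a_{-k}a_k\rangle=u_kv_k$. This is the sense in which we
call it a superfluid.

Let $\ell=\ln(\Lambda/k_0)$. For $A\to\infty$ the density of open-channel
atoms is $n_a=(k_0^2/2\pi)[\ell+O(1)]$. In terms of the Fermi energy
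$E_F=2\pi(n_a+2n_b)/m$, this gives
\begin{equation}
\Delta=\frac{E_F}{2\,[\alpha^{-1}+\ell+O(1)]}.
\label{eq:gap}
\end{equation}
The dilute limit, at fixed $\alpha$ and $\Lambda$, is $\ell\to\infty$.

%--------------------------------------------------------------
% - Photoemission lines
%--------------------------------------------------------------

Our main result consists of three statements about the spectrum of $\Psi$.
To measure the spread of a line we use
\begin{equation}
W_k=\int dE\,\rho_k(E)\frac{(E-E_k)^2}{E+s},\qquad s=\frac\Delta2 .
\label{eq:W}
\end{equation}

(i) For every $k$, $\alpha$ and $A$, the weight, mean and variance are
\begin{align}
&n_k=\frac{\Delta f_k^2}{E_k},\qquad \int dE\,E\rho_k(E)=E_k,
\label{eq:mean}\\
&\sigma_k^2=\frac{\gamma^2E_k}{2mA}\sum_pf_{(k-p)/2}^2\,n_p
\le E_k\Delta\,\frac{n_a}{n_b}.
\label{eq:var}
\end{align}

(ii) For every $k$ and $\alpha$, independently of the cutoff,
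\begin{equation}
\limsup_{A\to\infty}W_k\le2\alpha E_k .
\label{eq:narrow}
\end{equation}

(iii) There is an absolute constant $C$ such that, for every $\alpha$ and
$\ell\ge\max(5,4k^2/k_0^2)$,
\begin{equation}
\limsup_{A\to\infty}W_k\le C(1+\alpha)E_k\,\frac{\ln\ell}{\ell}.
\label{eq:dilute}
\end{equation}

Statement (i) relates two measurable quantities with no free parameter. For
$k\ne0$, the mean rf detuning at momentum $k$ is
\begin{equation}
\bar\omega_k=\varepsilon_k+\frac{\varepsilon_k}{1-n_k}.
\label{eq:test}
\end{equation}
Statements (ii) and (iii) turn the mean into a peak position. The function
$(E-E_k)^2/(E+s)$ increases on either side of $E_k$, and $s\le E_k/2$. The
fraction of the line with $|E-E_k|\ge\delta E_k$ is therefore at most
$(3/2+\delta)W_k/(\delta^2E_k)$. By (ii), this is at most
$(3+2\delta)\alpha/\delta^2$. By (iii), it tends to zero in the dilute
limit for every $\alpha$.

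In that limit, with energies in units of $\Delta$ and momenta in units of
$k_0$, the spectrum thus converges weakly:
\begin{equation}
I(k,\omega)\to\frac{\Delta}{\varepsilon_k+\Delta}\,
\delta(\omega-2\varepsilon_k-\Delta).
\label{eq:limit}
\end{equation}
The moments alone would not give this result, because
$\sigma_k^2/(E_k\Delta)$ grows as $2\alpha\ell$. Only momenta with
$\varepsilon_k\le\omega$ contribute at detuning $\omega$, and the bounds
are uniform on such sets. We may therefore sum over $k$:
\begin{equation}
\frac1A\sum_kI(k,\omega)\to\frac m{2\pi}\,
\frac{\Delta}{\omega+\Delta}\,\theta(\omega-\Delta).
\label{eq:total}
\end{equation}
The step at threshold has the height $m/4\pi$, whatever the density and
resonance width. Grosfeld \textit{et al.} identified such a step as the
mark of weak pairing \cite{Grosfeld07}. Their mean-field spectrum at
$\mu=mv_\Delta^2/2=\Delta$ has the frequency dependence of
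Eq.~(\ref{eq:total}), apart from a shift by $\Delta$. Here the step is
shown to survive all quantum fluctuations.

%--------------------------------------------------------------
% - Moments
%--------------------------------------------------------------

We now prove (i). Since $a_k\Psi=-v_k\eta^\dagger_{-k}\Psi$, we have
$n_k=v_k^2$, and $\rho_k$ is the energy distribution of
$\eta_{-k}^\dagger\Psi$. All expressions below are even in $k$, so we work
with $\xi=\eta_k^\dagger\Psi$. In the new operators,
$H_b=\sum_Q\varepsilon_Q^bc_Q^\dagger c_Q$ and
\begin{equation}
D_p=\sqrt{E_p}\,\eta_p-G\sum_Qf_{p-Q/2}\,a^\dagger_{Q-p}c_Q .
\label{eq:Dqp}
\end{equation}
It follows that $H_b\xi=0$ and $D_p\xi=\sqrt{E_k}\,\delta_{pk}\Psi$, so
$H\xi=\sqrt{E_k}D_k^\dagger\Psi$. Moreover,
\begin{equation}
D_k^\dagger\Psi=\sqrt{E_k}\,\xi+\sum_Qw_Q\phi_Q,
\label{eq:DPsi}
\end{equation}
where
\[
\phi_Q=c_Q^\dagger\eta^\dagger_{k-Q}\Psi,\qquad
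w_Q=Gf_{k-Q/2}\,v_{k-Q}.
\]
The vectors $\xi$ and $\phi_Q$ are orthonormal. The mean of $H$ in $\xi$ is
therefore $E_k$, and its variance is $E_k\sum_Qw_Q^2$. These are
Eqs.~(\ref{eq:mean}) and (\ref{eq:var}). The states $\phi_Q$ describe a
quasiparticle that has emitted a fluctuation of the condensate.

%--------------------------------------------------------------
% - Narrow resonances
%--------------------------------------------------------------

For (ii) and (iii) we bound the resolvent from above by keeping only some
of the nonnegative terms in the energy. Resolvent estimates of this general
kind are familiar from stochastic lattice gases \cite{Landim04}. Let
$\chi=(H+s)^{-1}\xi$, and define
\begin{gather*}
R=\langle\xi|\chi\rangle=\langle\chi|H+s|\chi\rangle,\qquad
d=\langle\Psi|D_k\chi\rangle,\\
\psi_Q=\langle\phi_Q|\chi\rangle,\qquad X=\sum_Qw_Q\psi_Q .
\end{gather*}
Equation (\ref{eq:DPsi}) gives $d=\sqrt{E_k}R+X$. Equation
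(\ref{eq:squares}) gives
\begin{equation}
R=|d|^2+sR^2+\mathcal D+\mathcal B,
\label{eq:split}
\end{equation}
where
\[
\mathcal D=\sum_p\|D_p\chi\|^2-|d|^2,\quad
\mathcal B=\langle\chi|H_b+s|\chi\rangle-sR^2 .
\]
By Bessel's inequality $\mathcal D\ge0$. The operator $H_b$ is diagonal in
the occupation basis of the $\eta_p$ and $c_Q$. Hence $\mathcal B$ is the
sum of the squared components of $\chi$ on all basis vectors except $\xi$,
each weighted by its eigenvalue of $H_b+s$.

We claim that, for any $\lambda\ge0$,
\begin{equation}
|X|^2\le\lambda(\mathcal D+\mathcal B)\quad\Longrightarrow\quad
W_k\le\lambda E_k .
\label{eq:lemma}
\end{equation}
Under this hypothesis, the Cauchy-Schwarz inequality and
Eq.~(\ref{eq:split}) give
\[
E_kR^2\le(|d|+|X|)^2\le(1+\lambda)(R-sR^2),
\]
so $R\le[s+E_k/(1+\lambda)]^{-1}$. Expanding the square in
Eq.~(\ref{eq:W}) and using the exact mean, we find
\[
W_k=(E_k+s)^2R-(E_k+s)
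\le\frac{\lambda E_k(E_k+s)}{E_k+s+\lambda s}.
\]
This proves the claim.

Now $\mathcal B\ge\sum_Q(\varepsilon^b_Q+s)|\psi_Q|^2$, so we may take
$\lambda=\sum_Qw_Q^2/(\varepsilon^b_Q+s)$. We have $f\le1$,
$v_p^2\le k_0^2/(p^2+k_0^2)$ and $\varepsilon_Q^b+s=(Q^2+k_0^2)/4m$.
Applying Cauchy-Schwarz to the sum over $Q$ gives, uniformly in $p$,
\begin{align}
\sum_Q\frac{G^2v_{p-Q}^2}{\varepsilon^b_Q+s}
&\le2\gamma^2\!\int\!\frac{d^2Q}{(2\pi)^2}\frac{k_0^2}{(Q^2+k_0^2)^2}+o(1)
\nonumber\\
&=2\alpha+o(1)
\label{eq:lambda}
\end{align}
as $A\to\infty$. Setting $p=k$ proves (ii).

%--------------------------------------------------------------
% - Dilute limit at any resonance width
%--------------------------------------------------------------

To prove (iii) we must also use $\mathcal D$. The physical reason is that a
moving closed-channel molecule carries its cloud of open-channel pairs
along, which raises the energy cost of the amplitudes $\psi_Q$ by a factor
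of order $\alpha\ell$. Below we replace sums of explicit functions by
integrals. The resulting errors in the coefficients vanish as $A\to\infty$
at fixed $k_0$ and $\Lambda$. We introduce
\[
Q_1=k_0/\sqrt\ell,\qquad Q_2=k_0\sqrt\ell,\qquad K=\sqrt{k_0\Lambda}.
\]
The assumption on $\ell$ implies $Q_2\ge\max(k_0,2|k|)$ and $K\ge4Q_2$. We
will show that
\begin{equation}
\sum_{|Q|\le Q_2}\varepsilon^b_Q|\psi_Q|^2
\le\frac{8e}{\alpha\ell}\,(\mathcal D+25\alpha\mathcal B).
\label{eq:key}
\end{equation}

For $|Q|\le Q_2$ and $K\le|\kappa|\le\Lambda$, consider the atomic momenta
\[
p=Q/2+\kappa,\qquad q=Q/2-\kappa,\qquad r=k-Q .
\]
They obey $|r|\le\frac32Q_2$, $|p|,|q|\ge\frac72Q_2$ and $|p+r|\ge K/2$.
Inserting $a_{p'}=u_{p'}\eta_{p'}-v_{p'}\eta^\dagger_{-p'}$ into the
adjoint of Eq.~(\ref{eq:Dqp}) gives
\begin{equation}
D_p^\dagger\eta_q^\dagger\eta_r^\dagger\Psi
=\sqrt{E_p}\,\eta_p^\dagger\eta_q^\dagger\eta_r^\dagger\Psi
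-Gf_\kappa u_q\phi_Q+Y_{pQ},
\label{eq:three}
\end{equation}
with
\begin{align}
Y_{pQ}={}&Gf_{(p-r)/2}\,u_r\,\phi_{p+r}\nonumber\\
&+G\sum_{Q'}f_{p-Q'/2}\,v_{p-Q'}\,
c_{Q'}^\dagger\eta^\dagger_{p-Q'}\eta_q^\dagger\eta_r^\dagger\Psi .
\label{eq:Y}
\end{align}
Multiply Eq.~(\ref{eq:three}) by $\sqrt{E_q}$ and add the same expression
with $p$ and $q$ exchanged. The three-quasiparticle term cancels by
antisymmetry. The coefficients of $\phi_Q$ combine through
\[
\sqrt{E_q}\,u_q+\sqrt{E_p}\,u_p=Q_-/\sqrt{2m}.
\]
Let $d_{pQ}=\langle\eta_q^\dagger\eta_r^\dagger\Psi|D_p\chi\rangle$ and
$y_{pQ}=\langle Y_{pQ}|\chi\rangle$. Taking the overlap with $\chi$ and
using Cauchy-Schwarz, we obtain
\begin{equation}
\frac{2G^2f_\kappa^2}{E_p+E_q}\,\varepsilon^b_Q|\psi_Q|^2
\le|d_{pQ}-y_{pQ}|^2+|d_{qQ}-y_{qQ}|^2 .
\label{eq:pair}
\end{equation}
In the chosen shell, $f_\kappa^2\ge1/e$ and
$E_p+E_q\le(\kappa^2+Q^2/4+k_0^2)/m\le2\kappa^2/m$. Therefore
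\[
\sum_\kappa\frac{2G^2f_\kappa^2}{E_p+E_q}
\ge\frac\alpha e\ln\frac\Lambda K=\frac{\alpha\ell}{2e}.
\]
The shell is symmetric under $\kappa\to-\kappa$, so summing
Eq.~(\ref{eq:pair}) over $\kappa$ and $Q$ gives
\begin{equation}
\frac{\alpha\ell}{2e}\sum_{|Q|\le Q_2}\varepsilon^b_Q|\psi_Q|^2
\le4\sum_{p,Q}\big(|d_{pQ}|^2+|y_{pQ}|^2\big).
\label{eq:summed}
\end{equation}

Three contributions to the right-hand side must be bounded. First, at fixed
$p$ the vectors $\eta_q^\dagger\eta_r^\dagger\Psi$ with different $Q$ are
orthonormal, because $|r|\le\frac32Q_2<|q|$. They are also orthogonal to
$\Psi$. Bessel's inequality gives $\sum_{p,Q}|d_{pQ}|^2\le\mathcal D$.

Second, consider the first line of Eq.~(\ref{eq:Y}). At fixed $Q$ we have
$\sum_p|\psi_{p+r}|^2\le16m\mathcal B/K^2$, since $|p+r|\ge K/2$. Also
$\sum_{|Q|\le Q_2}G^2=\alpha Q_2^2/2m$. The squared overlaps of this line
with $\chi$ thus sum to at most
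$8\alpha(Q_2/K)^2\mathcal B\le\alpha\mathcal B/2$.

Third, by Cauchy-Schwarz and Eq.~(\ref{eq:lambda}), the squared overlap of
the second line with $\chi$ is at most
\[
2\alpha\sum_{Q'}(\varepsilon^b_{Q'}+s)\,
\big|\langle c_{Q'}^\dagger\eta^\dagger_{p-Q'}\eta_q^\dagger
\eta_r^\dagger\Psi|\chi\rangle\big|^2 .
\]
A given basis vector occurs for at most six labels $(p,Q,Q')$. Its boson
momentum fixes $Q'$, and the choice of $q$ and $r$ among its three fermion
momenta fixes $p$ and $Q$. The sum over $p$ and $Q$ is therefore at most
$12\alpha\mathcal B$. Together these bounds give
$\sum_{p,Q}|y_{pQ}|^2\le2(\frac12+12)\alpha\mathcal B=25\alpha\mathcal B$,
and Eq.~(\ref{eq:key}) follows from Eq.~(\ref{eq:summed}).

Finally, write $X=X_{\rm in}+X_{\rm out}$, where $X_{\rm in}$ contains the
momenta $Q_1\le|Q|\le Q_2$. For $|Q|<Q_1$ we use $v\le1$, and for
$|Q|>Q_2$ we use $v_{k-Q}^2\le4k_0^2/Q^2$. These two regions contribute at
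most $2\alpha/\ell$ and $8\alpha/\ell$ to
$\sum_Qw_Q^2/(\varepsilon^b_Q+s)$, so
\[
|X_{\rm out}|^2\le10\alpha\mathcal B/\ell .
\]
On the annulus,
$\sum_Qw_Q^2/\varepsilon^b_Q\le4\alpha\ln(Q_2/Q_1)=4\alpha\ln\ell$.
Cauchy-Schwarz and Eq.~(\ref{eq:key}) then give
\[
|X_{\rm in}|^2\le32e\,\frac{\ln\ell}{\ell}\,
(\mathcal D+25\alpha\mathcal B).
\]
Thus Eq.~(\ref{eq:lemma}) applies with
\[
\lambda=\frac{20\alpha+64e(1+25\alpha)\ln\ell}{\ell},
\]
which proves (iii). The constants are far from optimal, so (iii) is an
asymptotic statement, whereas (ii) is useful at realistic parameters.

%--------------------------------------------------------------
%%%%%%%% Summary %%%%%%%%%%
%--------------------------------------------------------------

In conclusion, we have obtained exact photoemission results for an
interacting topological superfluid with short-range Feshbach coupling. The
weight, mean and variance of every line are known at finite density, and
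the whole spectrum is known in the dilute limit. Equations
(\ref{eq:mean})--(\ref{eq:total}) also provide a benchmark for approximate
many-body theories of the two-channel model.

The results hold at zero temperature, without losses, and at the point
(\ref{eq:tuning}). There the ground-state energy does not depend on the
density, so the gas is infinitely compressible and lies at the edge of
mechanical stability. We have bounded the weight far below $\Delta$ but
have not shown that it vanishes at finite $\ell$. Nor have we proved that
the results persist for other values of $U$ or of the detuning.

A perturbative argument, not used above, suggests that this value of $U$ is
nevertheless a natural one. Nishida, Moroz and Son derived the one-loop
flow of the model with both chiralities \cite{Nishida13}. Their couplings
are $g=\gamma/2$ and $v_3=U$ for $m=1$. In terms of $\bar U=v_3/g^2$ and
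the logarithmic length scale $t$, their equations give
\[
\frac{d\bar U}{dt}=\frac{2g^2}{3\pi}\big[(\bar U-2)^2+4\big].
\]
The constant $4$ comes from intermediate molecules of the opposite
chirality and causes the super Efimov effect. With a single chirality it is
absent, and the flow has a double fixed point at $\bar U=2$, which is
Eq.~(\ref{eq:tuning}). Weaker attractions flow towards this point, though
only as $1/\ln t$.

%--------------------------------------------------------------
% - Outlook for experiments in a 1d-lattice
%--------------------------------------------------------------

An experimental test could use the lattice geometry proposed in
Ref.~\cite{Maier10}. Imaging along the lattice axis then gives the in-plane
momentum directly, without an inverse Abel transformation. The spectrum is
isotropic in the plane, and the topological pairing shows itself through
$n_{k=0}=1$ and the step in Eq.~(\ref{eq:total}). Projecting a
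three-dimensional resonance with effective range $R_p$ \cite{Yu15} onto the
transverse ground state, of oscillator length $a_z$, gives the estimate
$\alpha\approx3R_p/(\sqrt{2\pi}\,a_z)$. For $R_p$ of about ten Bohr radii,
the order of magnitude in $^6$Li, and $a_z=130$\,nm, this is
$\alpha\approx5\times10^{-3}$. By (ii), more than 90\% of each line would
then lie within $E_k/2$ of $E_k$. The gap would be only a few $10^{-3}E_F$,
so Eq.~(\ref{eq:gap}) favors broader resonances.

Two further obstacles remain. The $m_l=\pm1$ components must be separated,
which is not the case for the 159\,G resonance of $^6$Li, although such a
splitting has been observed in $^6$Li-$^{133}$Cs \cite{Zhu19}. In addition,
inelastic collisions limit the lifetime even in two dimensions
\cite{Levinsen08}. On the theoretical side, the next step is to extend the
bounds to a weaker atom-molecule attraction and to both chiralities.

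\end{document}
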